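\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\h}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A union of three convex sets]{Polynomial convexity of a union\\ of three convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two disjoint compact convex sets in $\C^N$ always have polynomially convex union. It is shown that for three sets there is no effective criterion. Given any open subset $O$ of the circle, there are three compact convex semialgebraic sets such that, as one of them is translated around a circle, they remain disjoint and their union is polynomially convex exactly at the positions in $O$. At the other positions it is not even rationally convex. For a suitable fixed triple, no algorithm decides which rational translations give a polynomially convex union. It is also shown that there are two disjoint polynomially convex Cantor sets, and two such arcs, in $\C^2$ whose union is not rationally convex, and that $\C^2$ contains a minimal nonpolynomially convex Cantor set. This answers questions of Izzo.
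\end{abstract}

\maketitle

\section{Introduction}

This paper grew out of the question of when a union of two disjoint polynomially convex sets is polynomially convex. Izzo \cite{Izzo} showed that the topology of the two sets is of no help: any two uncountable compact subsets of a Euclidean space have disjoint polynomially convex copies whose union is not rationally convex. One might hope for an orderly answer when the sets have good geometry, and the classical test case is that of convex sets. Two disjoint compact convex sets have polynomially convex union. Kallin \cite{Kallin} proved that the same is true of three disjoint closed balls, and that it can fail for three disjoint polydiscs in $\C^3$. Other triples for which it fails were found by Rosay \cite{Rosay} and by Backlund and F\"allstr\"om \cite{BF}. On the positive side, a finite union of disjoint closed balls is polynomially convex when the centers are real (Khudaiberganov \cite{Kh}) and is always rationally convex (Nemirovski \cite{Nem}). These results concern special shapes. How is one to tell, for three given disjoint convex sets, whether the union is polynomially convex?

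Our main result is that in general one cannot tell, even when the sets are given by explicit polynomial inequalities. Fix two convex sets and translate a third around a circle, keeping the three disjoint. By the Oka--Weil theorem, the positions at which the union is polynomially convex form an open set. We will show that there is \emph{no} other restriction: every open subset of the circle arises from three convex semialgebraic sets (Theorem~\ref{wild}). The union can, for instance, fail to be polynomially convex on exactly a prescribed Cantor set of positions. If the inequalities must have rational coefficients, then the sets that arise are precisely the effectively open ones. It follows that for three \emph{fixed} convex sets, polynomial convexity of the union can be an undecidable property of the translation vector, and that the degree of a polynomial separating the sets admits no computable bound (Corollary~\ref{undecidable}). We will also find the exact logical complexity of polynomial and rational convexity for general semialgebraic sets (Corollary~\ref{pi2}).

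All of this comes from one construction, which turns an open set $G\subset\R^l$ into three disjoint convex bodies whose union is polynomially convex if and only if $G$ contains a point with integer coordinates (Theorem~\ref{lattice}). The direction of this equivalence is forced, because polynomial convexity of such a union is always witnessed by a single polynomial. Thus a single lattice point, however distant, has to destroy the whole hull. To achieve this we arrange that there is only one candidate for the hull, a Riemann surface whose boundary oscillates so much that it inspects every point of $\Z^l$.

Several ideas in the construction are borrowed. The algebraic curve that supports it is essentially the one in Kallin's polydisc example, and we use a form of her separation lemma. The description of hulls with convex fibers over the circle is due to Alexander and Wermer \cite{AW} and S{\l}odkowski \cite{Sl}. The device of detecting integers by a dense oscillating curve goes back to Richardson \cite{Ri}. For polynomial convexity with prescribed degree bounds, see Slapar \cite{Slapar}.

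Izzo's disjoint examples lie in $\C^N$ with $N\geq3$. He asked whether two disjoint polynomially convex Cantor sets, or arcs, in $\C^2$ can have a union that is not rationally convex, and whether his theorem on approximation by locally polynomially convex curves holds in $\C^2$. He also asked whether any $\C^N$ contains a minimal nonpolynomially convex Cantor set. We will answer these questions affirmatively, all in $\C^2$ (Theorem~\ref{cantor} and its corollaries). The method is that of Wermer \cite{We} and Rudin \cite{Ru}, with a torus in place of the Riemann sphere.

Our convex sets are far from being balls, and we do not settle Kallin's question for four balls. Nor do we claim that the dimensions in Section~\ref{wild-sec} are the smallest possible.

Section~\ref{prelim} collects terminology and standard facts. The results on convex sets are stated in Section~\ref{wild-sec} and reduced there to Theorem~\ref{lattice}, which is proved in Sections~\ref{disc-sec} and~\ref{body-sec}. The examples in $\C^2$ occupy Section~\ref{C2-sec}, which does not depend on Sections~\ref{wild-sec}--\ref{body-sec}.

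\section{Preliminaries}\label{prelim}

We write $\D$ for the open unit disc and $\T$ for the unit circle. For a compact set $K\subset\C^N$, the \emph{polynomial hull} $\h K$ consists of the points $z$ with $|p(z)|\le\|p\|_K$ for all polynomials $p$. The \emph{rational hull} $h_r(K)\subset\h K$ consists of the points $z$ with $p(z)\in p(K)$ for all polynomials $p$. The set $K$ is \emph{polynomially} (or \emph{rationally}) \emph{convex} if it equals the corresponding hull. The uniform closure of the polynomials on $K$ is denoted by $P(K)$, and its elements are regarded as functions on $\h K$. A \emph{convex body} is a compact convex set with nonempty interior.

Let $K_1$ and $K_2$ be disjoint polynomially convex sets. We say that a polynomial $p$ \emph{separates} them if $|p|<1/3$ on $K_1$ and $|p-1|<1/3$ on $K_2$. By the Oka--Weil theorem and Kallin's separation lemma, $K_1\cup K_2$ is polynomially convex if and only if such a polynomial exists. Its coefficients can then be taken in $\Q(i)$. For these facts, for the polynomial convexity of a union of two disjoint compact convex sets, and for Rossi's local maximum principle, see \cite{Stout}.

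\begin{lemma}\label{local}
Let $K\subset\C^N$ be compact, let $f\in P(K)$, and let $z\in\h K$.
\begin{enumerate}
\item[(i)] If $\|f\|_K=1=|f(z)|$, then $z$ is in the polynomial hull of $K\cap\{|f|=1\}$.
\item[(ii)] If $f(z)\ne0$ and $f$ vanishes on $K\sm F$, where $F\subset K$ is closed, then $z\in\h F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial $p$, apply the inequality $|g(z)|\le\|g\|_K$ to $g=pf^n$ for (i), and to $g=p^nf$ for (ii), and let $n\to\infty$.
\end{proof}

In particular, if a coordinate is real on $K$, or has modulus one on $K$, then the part of $\h K$ on which that coordinate takes a given real (or unimodular) value is the hull of the corresponding slice of $K$.

The next lemma is a form of Kallin's lemma. Let $S$ denote the closed sector $\{re^{i\theta}:r\ge0,\ |\theta|\le\pi/6\}$.

\begin{lemma}\label{kallin}
Let $K_1$ and $K_2$ be polynomially convex, and let $\Phi$ be a polynomial with $\Phi(K_1)\subset S$ and $\Phi(K_2)\subset -S$. Set $K=K_1\cup K_2$ and $E=K\cap\Phi^{-1}(0)$. Then $\h K=K\cup\h E$.
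\end{lemma}

\begin{proof}
The set $L=(S\cup-S)\cap\{|t|\le\|\Phi\|_K\}$ has connected complement, so it contains $\Phi(\h K)$. Let $z\in\h K$. If $\Phi(z)=0$, then Lemma~\ref{local}(i) with $f=e^{-\Phi^2}$ gives $z\in\h E$. Suppose $\Phi(z)\in S\sm\{0\}$. The function $g$ equal to $t$ on $S$ and to $0$ on $-S$ is in $P(L)$ by Mergelyan's theorem, and Lemma~\ref{local}(ii) with $f=g\circ\Phi$ gives $z\in K_1$. The remaining case is symmetric.
\end{proof}

For $Y\subset\T\times\C^m$ we write $Y_\lambda=\{w:(\lambda,w)\in Y\}$. A \emph{section} of $Y$ is a bounded holomorphic map $g:\D\to\C^m$ whose boundary values satisfy $g(\lambda)\in Y_\lambda$ almost everywhere.

\begin{theorem}[\cite{AW}, \cite{Sl}]\label{fibers}
If $Y\subset\T\times\C^m$ is compact and each $Y_\lambda$ is convex, then $\h Y$ is the union of $Y$ and the graphs over $\D$ of all sections of $Y$.
\end{theorem}

Since $\h Y$ is closed, it follows that the limit points over $\T$ of the graph of a section lie in $Y$.

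A subset of $\R^n$, or of $\C^N=\R^{2N}$, is \emph{semialgebraic} if it is a finite Boolean combination of sets given by real polynomial inequalities. It is \emph{defined over $\Q$} if the coefficients can be taken rational. By the Tarski--Seidenberg theorem \cite{BPR}, a set described by a first-order formula in terms of semialgebraic sets is semialgebraic. Over $\Q$, inequalities for it can be computed, and first-order sentences can be decided. By Carath\'eodory's theorem, this applies to convex hulls.

For $m\in\Z^d$ and an integer $q\ge1$, call $\{x\in\R^d:|qx_j-m_j|<1\text{ for all }j\}$ a \emph{basic cube}. These cubes form a base for the topology. A set is \emph{effectively open} if it is the union of a recursively enumerable family of basic cubes. A subset of $\T$ is effectively open if it is the intersection of $\T$ with an effectively open subset of $\R^2$. We will use Matiyasevich's solution of Hilbert's tenth problem in the following form.

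\begin{theorem}[Matiyasevich; see Jones \cite{Jones}]\label{nine}
For every recursively enumerable set $W$ of nonnegative integers there is a polynomial $D$ with integer coefficients such that, for $n\ge0$, we have $n\in W$ if and only if $D(n,y_1,\dots,y_9)=0$ has a solution in nonnegative integers.
\end{theorem}

The same holds for recursively enumerable subsets of $\Z^r$, with $r$ parameters in place of $n$. Indeed, $\Z^r$ is mapped injectively into the nonnegative integers by a polynomial with integer coefficients, built from $m\mapsto 2m^2+m$ and $(m,n)\mapsto(m+n)^2+m$.

\section{Wild unions of three convex sets}\label{wild-sec}

In this section we state our results on convex sets and deduce them from a theorem about lattice points. Let $\mathbf e$ denote the last standard basis vector of $\C^{46}$.

\begin{theorem}\label{wild}
Let $O$ be an open subset of $\T$. There exist compact convex semialgebraic sets $A,B,C\subset\C^{46}$ such that for each $\omega\in\T$ the sets $A$, $B$, and $C+\omega\mathbf e$ are pairwise disjoint, and their union is polynomially convex if $\omega\in O$ and is not rationally convex if $\omega\notin O$. The three sets can be chosen to be defined over $\Q$ if and only if $O$ is effectively open.
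\end{theorem}

Note that $A\cup B$ and $C+\omega\mathbf e$ are two disjoint polynomially convex sets. Set $\omega_n=(n+i)/(n-i)$.

\begin{corollary}\label{undecidable}
There are three compact convex sets $A,B,C\subset\C^{46}$, defined over $\Q$, such that no algorithm decides, given a positive integer $n$, whether the disjoint union $A\cup B\cup(C+\omega_n\mathbf e)$ is polynomially convex. The same holds for rational convexity. Among those $n$ for which the union is polynomially convex, the least degree of a polynomial separating $A\cup B$ from $C+\omega_n\mathbf e$ is not bounded by any computable function of $n$.
\end{corollary}

\begin{proof}
Let $W$ be a set of positive integers that is recursively enumerable but not recursive. Apply Theorem~\ref{wild} to the effectively open set
$$O=\bigcup_{n\in W}\{(t+i)/(t-i):n-1<t<n+1\},$$
which contains $\omega_n$ if and only if $n\in W$. The existence of a separating polynomial of a given degree is a first-order sentence. A computable bound on the degree would therefore make $W$ recursive.
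\end{proof}

For the unions just considered, a search through all polynomials will at least confirm polynomial convexity whenever it holds. For general semialgebraic sets even that is lost. Recall that a problem is in the class $\Pi^0_2$ if it can be put in the form ``for all $m$ there is $n$ such that $R$ holds,'' with $R$ decidable. It is \emph{$\Pi^0_2$-complete} if, in addition, every problem in the class reduces to it computably.

\begin{corollary}\label{pi2}
For compact semialgebraic subsets of $\C^{37}$ defined over $\Q$, polynomial convexity and rational convexity are both $\Pi^0_2$-complete.
\end{corollary}

Theorem~\ref{wild} and Corollary~\ref{pi2} will follow from the next result. For $G\subset\R^d\times\R^l$ and $x\in\R^d$, we denote by $G_x\subset\R^l$ the slice over $x$.

\begin{theorem}\label{lattice}
Let $l\ge1$ and $N=3l+6$. There exist pairwise disjoint convex bodies $C_1,C_2,C_3\subset\C^N$ defined over $\Q$, a connected complex curve $\cS$ disjoint from them, and, for each open set $G\subset\R^l$, a convex body $C(G)\subset C_2$, such that $K(G)=C_1\cup C(G)\cup C_3$ has the following properties.
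\begin{enumerate}
\item[(i)] If $G\cap\Z^l\ne\emptyset$, then $K(G)$ is polynomially convex.
\item[(ii)] If $G\cap\Z^l=\emptyset$, then the polynomial and rational hulls of $K(G)$ both equal $K(G)\cup\cS$.
\item[(iii)] The body $C(G)$ is described in terms of $G$ by a fixed first-order formula over $\Q$. For every open set $G\subset\R^d\times\R^l$, the set $\{(x,z):z\in C(G_x)\}$ is closed.
\end{enumerate}
\end{theorem}

Taking $G=\{y\in\R^9:y_j>-1/2\text{ for all }j,\ |D(n,y)|<1\}$, with $D$ as in Theorem~\ref{nine}, one sees that undecidability already occurs for three convex bodies in $\C^{33}$, if one of them is allowed to change shape.

\begin{proof}[Proof of Theorem~\ref{wild}]
First suppose that $A$, $B$, and $C$ are as in the theorem and are defined over $\Q$. For a polynomial $p$ over $\Q(i)$, the set of $\omega\in\T$ such that $p$ separates $A\cup B$ from $C+\omega\mathbf e$ is open. We can decide whether it contains the intersection of $\T$ with a given basic cube. The union of these sets over all $p$ is $O$, so $O$ is effectively open.

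For the construction, we begin by writing $O=\{\omega\in\T:(\omega,\tau)\in O'\}$, with $O'\subset\R^2\times\R$ effectively open and $\tau\in\R$. If $O$ is effectively open, this is trivial with $\tau=0$. In general, list the basic cubes of $\R^2$ as $Q_1,Q_2,\dots$, and let $T_n$ be the set of $t\in\R$ such that the fractional part of $4^{n-1}t$ lies in $(1/3,5/6)$. Set $O'=\bigcup_n Q_n\times T_n$ and $\tau=\sum_n\delta_n4^{-n}$, where $\delta_n=2$ if $Q_n\cap\T\subset O$ and $\delta_n=0$ otherwise. Then $\tau\in T_n$ if and only if $\delta_n=2$, as required.

Let $D(m,q,y)$ represent, as in Theorem~\ref{nine}, a recursively enumerable set of pairs $(m,q)\in\Z^3\times\Z$ whose basic cubes have union $O'$. Let $G\subset\R^3\times\R^{13}$ be the open set of points $(x;m,q,y)$ satisfying
$$q>\tfrac12,\qquad |qx_j-m_j|<1,\qquad y_j>-\tfrac12,\qquad |D(m,q,y)|<1$$
for all $j$. Then $G_x$ meets $\Z^{13}$ if and only if $x\in O'$. Apply Theorem~\ref{lattice} with $l=13$, so that $N=45$. Set $A=C_1\times\{0\}$, $B=C_3\times\{0\}$, and
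$$C=\conv\{(z,-\omega):\omega\in\T,\ z\in C(G_{(\omega,\tau)})\}.$$
By (iii) these sets are compact and semialgebraic, and they are defined over $\Q$ when $\tau=0$. They satisfy the disjointness condition because $C\subset C_2\times\C$.

Fix $\omega\in\T$, set $K=A\cup B\cup(C+\omega\mathbf e)$, and let $\zeta$ denote the last coordinate. On $K$ we have $|\zeta-\omega|\le1$. Since $-\omega$ is an extreme point of the closed unit disc,
$$K\cap\{\zeta=0\}=K(G_{(\omega,\tau)})\times\{0\}.$$
A point of $\h K$ with $\zeta\ne0$ lies in $C+\omega\mathbf e$, by Lemma~\ref{local}(ii) with $f=\zeta$. A point of $\h K$ with $\zeta=0$ lies in the hull of $K\cap\{\zeta=0\}$, by Lemma~\ref{local}(i) with $f=1-\bar\omega\zeta/2$. Hence $K$ is polynomially convex if $\omega\in O$. If $\omega\notin O$, then $h_r(K)$ contains $\cS\times\{0\}$, which is disjoint from $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pi2}]
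A compact set $K$ is polynomially convex if and only if, for every closed rational ball disjoint from $K$, there are finitely many polynomials over $\Q(i)$, each of modulus less than $1$ on $K$, such that at each point of the ball one of them has modulus greater than $1$. Interchanging ``less'' and ``greater'' characterizes rational convexity. Thus both problems are in $\Pi^0_2$.

Every $\Pi^0_2$ set has the form $\{k:(k,n)\in W\text{ for all }n\ge1\}$ with $W$ recursively enumerable. Let $D(k,n,y)$ represent $W$. Given $k$, let $G\subset\R\times\R^{10}$ be the open set of points $(x;n,y)$ such that either $n<x<n+1$, or else
$$|x-n|<1,\qquad y_j>-\tfrac12\text{ for all }j,\qquad |D(k,n,y)|<1.$$
Then $G_x$ meets $\Z^{10}$ if and only if $x\notin\Z$ or $(k,x)\in W$. The set
$$K=\{0\}\cup\{(z/x,\,1/x):x\ge1,\ z\in K(G_x)\}\subset\C^{37}$$
is compact, and inequalities for it can be computed from $k$. Its last coordinate is real. If $(k,n)\in W$ for all $n\ge1$, then every slice of $K$ is polynomially convex, and hence so is $K$. Otherwise some slice is not rationally convex, and hence neither is $K$.
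\end{proof}

\section{A rigid analytic disc}\label{disc-sec}

In this section we prove the following result, which is the analytic core of Theorem~\ref{lattice}.

\begin{theorem}\label{disc}
Let $l\ge1$ and $k=l+1$. To each open set $G\subset\R^l$ one can assign a compact set $Y(G)\subset\T\times\C^{3k}$ with convex fibers, contained in $Y(\emptyset)$, so that the following hold.
\begin{enumerate}
\item[(i)] The set $Y(\emptyset)$ has exactly one section $g^*$. This section extends continuously to $\D\cup I$, where $I\subset\T$ is open and has countable complement.
\item[(ii)] We have $g^*(\lambda)\in Y(G)_\lambda$ for all $\lambda\in I$ if and only if $G\cap\Z^l=\emptyset$.
\item[(iii)] The set $Y(G)$ depends on $G$ as described for $C(G)$ in Theorem~\ref{lattice}(iii).
\end{enumerate}
\end{theorem}

In preparation we establish three lemmas. Let $\chi:\T\to\{-1,1\}$ be measurable with mean zero. Denote by $\tau_\chi$ the holomorphic function on $\D$ that vanishes at $0$ and whose real part is the Poisson integral of $\chi$. Thus $|\Re\tau_\chi|<1$. For $\vep=\pm1$ let $\Delta_\vep$ be the closed disc
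$$\Delta_\vep=\{0\}\cup\{c\ne0:\Re(1/c)\ge2+\vep\}.$$
The disc $\Delta_{-1}$ has center and radius $1/2$, and it contains $\Delta_1$.

\begin{lemma}\label{rigid}
Let $g\in H^\infty(\D)$ and $p>1$.
\begin{enumerate}
\item[(i)] If $g(0)=1$ and $|g|\le p^\chi$ almost everywhere on $\T$, then $g=p^{\tau_\chi}$.
\item[(ii)] If $g(0)=1/2$ and $g(\lambda)\in\Delta_{\chi(\lambda)}$ almost everywhere on $\T$, then $g=1/(2+\tau_\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the bounded function $gp^{-\tau_\chi}$ has modulus at most $1$ on $\T$ and equals $1$ at the origin, so it is constant. In (ii), the maximum principle shows that $g$ maps $\D$ into the interior of $\Delta_{-1}$. Hence $f=\exp(2-1/g)$ is bounded and holomorphic, and $f(0)=1$. The boundary values of $g$ are nonzero almost everywhere, so $|f|\le e^{-\chi}$ almost everywhere. By (i) we have $f=e^{-\tau_\chi}$, and the assertion follows.
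\end{proof}

Let $\chi_0(\lambda)=\sgn\Im\lambda$. Then
$$\sigma(\lambda):=\tau_{\chi_0}(\lambda)=\frac2{\pi i}\log\frac{1+\lambda}{1-\lambda}$$
is an odd conformal map of $\D$ onto the strip $|\Re\zeta|<1$. Let $p_1,\dots,p_k$ be the first $k$ primes. For $1\le j\le k$ set
$$a_j^*=p_j^{\sigma},\qquad \chi_j=\sgn\Im a_j^*\quad\text{on }\T.$$
Since $a_j^*(-\lambda)=1/a_j^*(\lambda)$, the function $\chi_j$ is odd and so has mean zero. Set
$$\tau_j=\tau_{\chi_j},\qquad b_j^*=2^{\tau_j},\qquad c_j^*=1/(2+\tau_j).$$
Then $h^*=(a^*,b^*,c^*)$ is a bounded holomorphic map of $\D$ into $\C^{3k}$. Its value $w^0=h^*(0)$ has all coordinates equal to $1$ or $1/2$.

Let $I$ be the set of $\lambda\in\T\sm\{\pm1\}$ at which no $a_j^*$ is real. This set is open and has countable complement. Each $\chi_j$ is locally constant on $I$, so by reflection $\tau_j$ and $h^*$ extend holomorphically across $I$, and $\Re\tau_j=\chi_j$ there.

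\begin{lemma}\label{dense}
The points $(\Im\tau_1(\lambda),\dots,\Im\tau_k(\lambda))$, $\lambda\in I$, are dense in $\R^k$.
\end{lemma}

\begin{proof}
Set $T_j=\tau_j\circ\sigma^{-1}$ and $L_j=\pi/\log p_j$. Then $\Re T_j$ is the bounded harmonic function on the strip with boundary values $\sgn\sin(\pi s/L_j)$ at $\pm1+is$. Consequently $T_j(\zeta+iL_j)+T_j(\zeta)$ has real part zero and is constant. The function $y_j(s)=\Im T_j(1+is)$ is continuous off $L_j\Z$, and we have shown that
\begin{equation}\label{anti}
y_j(s+L_j)+y_j(s)\ \text{ is constant.}
\end{equation}
In particular, $y_j$ has period $2L_j$.

Near $\zeta=1$, the real part of $T_j(\zeta)-\frac{2i}\pi\log(1-\zeta)$ is bounded and vanishes on the boundary of the strip away from $1$. By reflection this function is holomorphic at $1$. Hence $y_j(s)\to-\infty$ as $s\to0$ from either side. By \eqref{anti}, $y_j(s)\to+\infty$ as $s\to L_j$. So $y_j$ maps $(0,L_j)$ onto $\R$.

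Given nonempty open intervals $J_1,\dots,J_k$, the set $y_j^{-1}(J_j)$ therefore contains an open interval and all its translates by $2L_j\Z$. The numbers $\log p_j$ are linearly independent over $\Q$. By Kronecker's theorem some $s$ lies in all the sets $y_j^{-1}(J_j)$, and $\lambda=\sigma^{-1}(1+is)$ is the required point of $I$.
\end{proof}

Let $H=\{(y_1,\dots,y_k,2^{iy_1},\dots,2^{iy_k}):y\in\R^k\}\subset\R^k\times\T^k$. For $(y,u)\in\R^k\times\T^k$ with $8<y_k<10$, set $\xi_j=y_j/y_k$ and $\eta=\max_{j\le k}|u_j-1|$, and consider the box
$$\prod_{j=1}^l\bigl[\xi_j-\eta(1+|\xi_j|),\ \xi_j+\eta(1+|\xi_j|)\bigr].$$
Let $U(G)$ be the set of those $(y,u)$ with $8<y_k<10$ whose box is contained in $G$. The box is compact and varies continuously, so $U(G)$ is open. For the same reason, $\{(x,y,u):(y,u)\in U(G_x)\}$ is open for every open $G\subset\R^d\times\R^l$.

\begin{lemma}\label{helix}
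The set $U(G)$ meets $H$ if and only if $G$ meets $\Z^l$.
\end{lemma}

\begin{proof}
Set $\kappa=2\pi/\log2=9.06\ldots$. If $n\in G\cap\Z^l$, then $y=(\kappa n,\kappa)$ and $u=(1,\dots,1)$ give a point of $U(G)\cap H$. Conversely, let $(y,u)\in U(G)\cap H$. Set $t_j=y_j/\kappa$, and let $n_j$ be an integer nearest to $t_j$. Then $n_k=1$, and $4|t_j-n_j|\le2|\sin\pi t_j|=|u_j-1|\le\eta$. Since $t_j=\xi_jt_k$,
$$|\xi_j-n_j|\le|\xi_j|\,|1-t_k|+|t_j-n_j|\le\eta(1+|\xi_j|).$$
Thus $(n_1,\dots,n_l)$ lies in the box, and hence in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
Let $Z$ be the set of $(\lambda,a,b,c)\in\T\times\C^{3k}$ for which there are signs $\vep_0,\dots,\vep_k\in\{-1,1\}$ such that, for $1\le j\le k$,
$$\vep_0\Im\lambda\ge0,\quad |a_j|=p_j^{\vep_0},\quad \vep_j\Im a_j\ge0,\quad |b_j|=2^{\vep_j},\quad c_j\in\partial\Delta_{\vep_j}.$$
This set is compact and defined over $\Q$, and $h^*(\lambda)\in Z_\lambda$ for $\lambda\in I$. On the open subset of $Z$ where no $c_j$ vanishes, define a continuous map into $\R^k\times\T^k$ by
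$$R(\lambda,a,b,c)=\bigl(\Im(1/c_1),\dots,\Im(1/c_k),\ b_1/|b_1|,\dots,b_k/|b_k|\bigr).$$
Set $X(G)=Z\sm R^{-1}(U(G))$ and
$$Y(G)=\{(\lambda,\ \bar\lambda(w-w^0)):\lambda\in\T,\ w\in\conv X(G)_\lambda\}.$$
Compactness and property (iii) follow from the openness of $U(G)$ noted above and Carath\'eodory's theorem. Note that $X(\emptyset)=Z$. Set $g^*=(h^*-w^0)/\lambda$. This is a section of $Y(\emptyset)$ and is continuous on $\D\cup I$.

Let $\lambda\in I$, and let $w=(a,b,c)$ be a convex combination, with positive weights, of finitely many points of $Z_\lambda$. Every point of a circle is an extreme point of the disc it bounds, and we obtain the following in turn.
\begin{enumerate}
\item[(a)] All the points in the combination have $\vep_0=\chi_0(\lambda)$, so $|a_j|\le p_j^{\chi_0(\lambda)}$.
\item[(b)] If $a=a^*(\lambda)$, then all the points have this same $a$-component. Hence they all have $\vep_j=\chi_j(\lambda)$. So $|b_j|\le2^{\chi_j(\lambda)}$ and $c_j\in\Delta_{\chi_j(\lambda)}$.
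\item[(c)] If $w=h^*(\lambda)$, then all the points equal $h^*(\lambda)$.
\end{enumerate}

Let $g$ be any section of $Y(\emptyset)$, and write $w^0+\lambda g=(a,b,c)$. This map takes the value $w^0$ at the origin, and its boundary values lie in $\conv Z_\lambda$ almost everywhere. By (a) and Lemma~\ref{rigid}(i), $a=a^*$. By (b) and both parts of Lemma~\ref{rigid}, $b=b^*$ and $c=c^*$. Thus $g=g^*$, which proves (i).

By (c), for $\lambda\in I$ we have $g^*(\lambda)\in Y(G)_\lambda$ if and only if $h^*(\lambda)\in X(G)_\lambda$, that is, if and only if $R(\lambda,h^*(\lambda))\notin U(G)$. Now $R(\lambda,h^*(\lambda))$ is the point of $H$ with $y_j=\Im\tau_j(\lambda)$. These points are dense in $H$ by Lemma~\ref{dense}. Since $U(G)$ is open, they all avoid $U(G)$ if and only if $H$ does. Lemma~\ref{helix} now gives (ii).
\end{proof}

\section{Convex bodies that detect lattice points}\label{body-sec}

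In this section we prove Theorem~\ref{lattice}. We will replace the disc of Section~\ref{disc-sec} by a three-sheeted cover whose three boundary curves lie in disjoint convex sets.

Set $e_1=-1$, $e_2=0$, $e_3=1$, and $q(x)=x^3-x$. For $x$ in the Riemann sphere with $e_1,e_2,e_3$ removed, let $z(x)\in\C^3$ have coordinates $z_\nu=1/(x-e_\nu)$. The image is the algebraic curve $V$ defined by the equations $z_\nu-z_{\nu'}=(e_\nu-e_{\nu'})z_\nu z_{\nu'}$, and $z_1$ is a global coordinate on $V$. These equations show that the polynomial
$$\Phi(z)=Q(z)+5(z_1-z_3),\qquad\text{where } Q(z)=12z_1z_3-z_1z_2-z_2z_3,$$
vanishes on $V$.

Let $\epsilon>0$ be a small rational number, to be fixed in the next lemma, and set
$$\Lambda(z)=\epsilon\bigl(\tfrac12z_1-z_2+\tfrac12z_3\bigr).$$
Then $\Lambda(z(x))=\epsilon/q(x)$. The set $\{|q|\le\epsilon\}$ consists of three disjoint closed Jordan domains. Hence $V\cap\{|\Lambda|<1\}$ is connected, and $V\cap\{|\Lambda|=1\}$ consists of three curves $\Gamma_1,\Gamma_2,\Gamma_3$, which bound it. Let $\psi_\nu$ be the local inverse of $q$ with $\psi_\nu(0)=e_\nu$. Then $\Gamma_\nu$ is parametrized by
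$$z^\nu(\lambda)=z(\psi_\nu(\epsilon\bar\lambda)),\qquad\lambda\in\T,$$
and $\Lambda(z^\nu(\lambda))=\lambda$. Let $B_\nu$ be the closed ball of radius $\rho$ centered at $\frac12(z^\nu(1)+z^\nu(-1))$. Set $(\theta_1,\theta_2,\theta_3)=(2,-2,2)$.

\begin{lemma}\label{base}
The rational numbers $\epsilon,\rho>0$ can be chosen so that the sets $\conv(\Gamma_\nu\cup B_\nu)$ are pairwise disjoint and the following holds. Let $z=(1-t)\int z^\nu\,d\mu_0+tb$, where $0\le t\le1$, $b\in B_\nu$, and $\mu_0$ is a probability measure on $\T$. Then $\Phi(z)\in\theta_\nu S$, and $\Phi(z)=0$ only if $t=0$ and $\mu_0$ is a point mass.
\end{lemma}

\begin{proof}
Let $\{\nu,\nu',\nu''\}=\{1,2,3\}$. The coordinate $z_{\nu''}$ is within $O(\epsilon)$ of $1/(e_\nu-e_{\nu''})$ on $\Gamma_\nu$, and of $1/(e_{\nu'}-e_{\nu''})$ on $\Gamma_{\nu'}$. These two numbers differ, so the convex hulls are disjoint when $\epsilon$ and $\rho$ are small.

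Let $x=\psi_\nu(\epsilon\bar\lambda)$ and $x'=\psi_\nu(\epsilon\bar\lambda')$, and set $d=z(x)-z(x')$. Uniformly in $\lambda,\lambda'\in\T$,
$$\frac{(x-x')^2}{(x-e_\nu)(x'-e_\nu)}=\frac{(\bar\lambda-\bar\lambda')^2}{\bar\lambda\bar\lambda'}\,(1+O(\epsilon))=-|\lambda-\lambda'|^2(1+O(\epsilon)).$$
Therefore
$$d_\nu d_{\nu'}=-|\lambda-\lambda'|^2\bigl((e_\nu-e_{\nu'})^{-2}+O(\epsilon)\bigr),\qquad d_{\nu'}d_{\nu''}=O(\epsilon^2|\lambda-\lambda'|^2).$$
Substituting in $Q$ gives $Q(d)=-|\lambda-\lambda'|^2(\theta_\nu+O(\epsilon))$. Fix $\epsilon$ so that this last error term has modulus at most $1/2$.

For a probability measure $\mu$ on $\T$, set $z_\mu=\int z^\nu\,d\mu$ and
$$v(\mu)=\tfrac12\iint|\lambda-\lambda'|^2\,d\mu\,d\mu=1-\Bigl|\int\lambda\,d\mu\Bigr|^2.$$
Since $\Phi$ is quadratic and vanishes on $\Gamma_\nu$,
$$\Phi(z_\mu)=-\tfrac12\iint Q\bigl(z^\nu(\lambda)-z^\nu(\lambda')\bigr)\,d\mu\,d\mu.$$
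Hence $|\Phi(z_\mu)-\theta_\nu v(\mu)|\le v(\mu)/2$.

For $z$ as in the statement, take $\mu=(1-t)\mu_0+\frac t2(\delta_1+\delta_{-1})$. Then $|z-z_\mu|\le t\rho$ and $v(\mu)\ge1-(1-t)^2\ge t$. If $\rho$ is small enough, it follows that $|\Phi(z)-\Phi(z_\mu)|\le v(\mu)/2$, and so
$$|\Phi(z)-\theta_\nu v(\mu)|\le v(\mu).$$
Since $|\theta_\nu|=2$, this places $\Phi(z)$ in $\theta_\nu S$. It also shows that $\Phi(z)=0$ forces $v(\mu)=0$, in which case $t=0$ and $\mu_0$ is a point mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Let $Y(G)$, $g^*$, and $I$ be as in Theorem~\ref{disc}. Write points of $\C^N=\C^3\times\C^{3k}$ as $(z,w)$, and regard $\Phi$ and $\Lambda$ as functions on $\C^N$. Let $\mathbb B$ be the closed unit ball of $\C^{3k}$. Set
\begin{align*}
E_\nu(G)&=\{(z^\nu(\lambda),w):(\lambda,w)\in Y(G)\},\\
C_\nu(G)&=\conv\bigl(E_\nu(G)\cup(B_\nu\times\mathbb B)\bigr),\\
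\cS&=\{(z,g^*(\Lambda(z))):z\in V,\ |\Lambda(z)|<1\}.
\end{align*}
Define $C_\nu=C_\nu(\emptyset)$ and $C(G)=C_2(G)$. These are convex bodies, and $C_1,C_2,C_3$ are disjoint by Lemma~\ref{base}. The curves $\Gamma_\nu$ and the balls $B_\nu$ are defined over $\Q$, so (iii) follows from Theorem~\ref{disc}(iii).

By Lemma~\ref{base} and the convexity of the fibers of $Y(G)$,
$$\Phi(C_\nu(G))\subset\theta_\nu S\qquad\text{and}\qquad C_\nu(G)\cap\Phi^{-1}(0)=E_\nu(G).$$
Since $\Phi=0$ and $|\Lambda|<1$ on $\cS$, the curve $\cS$ misses each $C_\nu$. Write $K=K(G)$ and $E=E_1(\emptyset)\cup E_2(G)\cup E_3(\emptyset)$. The sets $C_1\cup C_3$ and $C(G)$ are polynomially convex, so Lemma~\ref{kallin} gives
\begin{equation}\label{reduce}
\h K=K\cup\h E.
\end{equation}

We claim that
\begin{equation}\label{inside}
\h E\subset E\cup\cS.
\end{equation}
Let $(z,w)\in\h E$, and set $\lambda=\Lambda(z)$. Then $z\in V$, and $(\lambda,w)$ is in the polynomial hull of $Y(\emptyset)$. If $|\lambda|<1$, then $w=g^*(\lambda)$ by Theorems~\ref{fibers} and~\ref{disc}(i), so $(z,w)\in\cS$. If $|\lambda|=1$, then $(z,w)$ is in the hull of $E\cap\{\Lambda=\lambda\}$ by Lemma~\ref{local}(i). That set is a union of three compact convex sets on which $z_1$ takes three distinct constant values, so it is polynomially convex. Thus $(z,w)\in E$, and \eqref{inside} is proved.

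Suppose that $G\cap\Z^l=\emptyset$. Then $g^*$ is a section of $Y(G)$, so the limit points of its graph over $\T$ lie in $Y(G)$. Hence $\overline\cS\sm\cS\subset E$. Let $p$ be a polynomial with no zeros on $K$. Since $K$ is a disjoint union of convex sets, $p$ has a continuous logarithm on a neighborhood of $K$. For $r<1$ near $1$, that neighborhood contains the boundary of the compact bordered surface $\cS\cap\{|\Lambda|\le r\}$. By the argument principle, $p$ has no zeros on this surface. Thus $p$ has no zeros on $\cS$, and so $\cS\subset h_r(K)$. Together with \eqref{reduce} and \eqref{inside}, this proves (ii).

Suppose now that $G\cap\Z^l\ne\emptyset$. The set $F=\h E\cap\cS$ is closed in $\cS$, and we show that it is also open in $\cS$. By \eqref{inside}, $F=\h E\cap\{|\Lambda|<1\}$ is an open subset of $\h E$ disjoint from $E$. The coordinate $z_1$ maps $\cS$ homeomorphically onto a plane domain. Let $\zeta\in F$ and let $r>0$ be small. By the local maximum principle, $z_1(\zeta)$ lies in the polynomial hull of
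$$z_1(F)\cap\{t:|t-z_1(\zeta)|=r\}.$$
A proper closed subset of a circle is polynomially convex, so this set is the whole circle. Thus $F$ is open in $\cS$.

Assume to get a contradiction that $F$ is nonempty. Since $\cS$ is connected, $\h E$ then contains $\cS$ and hence its closure. For $\lambda\in I$ that closure contains $(z^2(\lambda),g^*(\lambda))$, which by \eqref{inside} must lie in $E_2(G)$. So $g^*(\lambda)\in Y(G)_\lambda$ for all $\lambda\in I$, contrary to Theorem~\ref{disc}(ii). Thus $F$ is empty and $\h E=E$. Now (i) follows from \eqref{reduce}.
\end{proof}

\section{Cantor sets, arcs, and curves in $\C^2$}\label{C2-sec}

In this section we answer the questions of \cite{Izzo} mentioned in the introduction.

\begin{theorem}\label{cantor}
There exist Cantor sets $X_1,X_2\subset\C^2$, contained in disjoint connected open sets, such that $P(X_j)=C(X_j)$ for $j=1,2$, while the rational hull of $X_1\cup X_2$ contains an analytic disc. In particular, $X_1$ and $X_2$ are polynomially convex and their union is not rationally convex.
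\end{theorem}

Before proving the theorem, we give three corollaries.

\begin{corollary}
There exists a Cantor set in $\C^2$ that is not polynomially convex, but each of whose proper closed subsets $F$ is polynomially convex and satisfies $P(F)=C(F)$.
\end{corollary}

\begin{proof}
Call a closed set $F\subset X_1\cup X_2$ \emph{linked} if no polynomial separates $F\cap X_1$ from $F\cap X_2$. A linked set is not polynomially convex. A closed set $F$ that is not linked is polynomially convex, and it satisfies $P(F)=C(F)$ by the Oka--Weil theorem. A polynomial that separates the two parts of the intersection of a chain of closed sets does so for some member of the chain. So by Zorn's lemma, the linked set $X_1\cup X_2$ contains a minimal linked set. This set has no isolated points, because adjoining a point to a polynomially convex set preserves polynomial convexity. Hence it is a Cantor set.
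\end{proof}

\begin{corollary}\label{arcs}
There exist two disjoint polynomially convex arcs in $\C^2$ whose union has a rational hull containing an analytic disc, and so is not rationally convex.
\end{corollary}

\begin{proof}
Every Cantor set in $\C^2$ lies in an arc. By \cite[Corollary~1.2]{IzzoII}, a polynomially convex set that lies in an arc is contained in a polynomially convex arc inside any given connected neighborhood of the set. Apply this to $X_1$ and $X_2$.
\end{proof}

\begin{corollary}
Every simple closed curve in $\C^2$ can be approximated uniformly by simple closed curves that are not rationally convex but are covered by the interiors of two polynomially convex arcs.
\end{corollary}

\begin{proof}
We follow the proof of \cite[Theorem~4.2]{Izzo}. We may assume the given curve $\gamma$ is smooth. Choose a small ball that meets $\gamma$, and delete from $\gamma$ an open subarc whose closure lies in the ball. Place in the ball, away from $\gamma$, an affine copy $J_1\cup J_2$ of the pair of arcs in Corollary~\ref{arcs}. By \cite[Lemma~2.1]{IzzoII}, we can join the three pieces into a simple closed curve $\gamma'$ by three arcs in the ball that are smooth except at their end points. Suitably parametrized, $\gamma'$ is uniformly close to $\gamma$. Its rational hull contains an analytic disc, so it is not rationally convex.

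Cover $\gamma'$ by the interiors of two subarcs $\gamma_1\supset J_1$ and $\gamma_2\supset J_2$, with $\gamma_1$ disjoint from $J_2$ and $\gamma_2$ disjoint from $J_1$. Let $Y_j$ consist of $J_j$ and those end points of the deleted subarc that lie on $\gamma_j$. Then $Y_j$ is polynomially convex, $\check H^1(\gamma_j;\Z)=0$, and the part of $\gamma_j$ outside any neighborhood of $Y_j$ lies in a compact connected set of finite length. Under these hypotheses $\gamma_j$ is polynomially convex, by a theorem of Izzo and Stout \cite[Theorem~1.6]{IS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cantor}]
Let $T$ be the torus $\C/(4\Z+2\pi i\Z)$, with coordinate $x=s+it$. Set $m(s)=\min(\max(s,0),1)$, and for $0\le s\le4$ define
$$f(x)=\exp\bigl(x+(2\pi i-4)\,m(s)\bigr),\qquad g(x)=\exp\bigl(x-4\,m(s-2)\bigr).$$
These are Lipschitz functions on $T$. The function $f$ is holomorphic off the annulus $A_1=\{0\le s\le1\}$, and $g$ is holomorphic off the annulus $A_2=\{2\le s\le3\}$. Moreover $g=e^x$ for $-1<s<2$, and $f=e^{x-4}$ for $1<s<4$.

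The images of $A_1$ and $A_2$ under $(f,g)$ are disjoint. Indeed, $f/g$ equals $e^{(2\pi i-4)s}$ on $A_1$ and $e^{4(s-3)}$ on $A_2$, so the only common values are $1$ and $e^{-4}$. The first is taken at $s=0$ and $s=3$, where $|g|$ equals $1$ and $e^{-1}$ respectively. The second is taken at $s=1$ and $s=2$, where $|g|$ equals $e$ and $e^2$. Fix disjoint connected open neighborhoods of the two images.

The function $\phi=\partial f/\partial\bar x$ is bounded, vanishes off $A_1$, and has integral zero. Choose a Cantor set $J_1\subset A_1$ such that $A_1\sm J_1$ has small area. Let $\phi_1$ equal $0$ off $J_1$ and equal $\phi-c$ on $J_1$, where $c$ is the mean of $\phi$ over $J_1$. Then $\phi_1-\phi$ has integral zero and small $L^3$ norm. Convolution with the Cauchy kernel of $T$, which lies in $L^{3/2}$, gives a continuous and uniformly small function $u$ with $\partial u/\partial\bar x=\phi_1-\phi$. Thus $\tilde f=f+u$ is continuous on $T$, holomorphic off $J_1$, and as close to $f$ as we please. In the same way we obtain $\tilde g$ close to $g$ and holomorphic off a Cantor set $J_2\subset A_2$.

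Set $\pi=(\tilde f,\tilde g)$ and $X_j=\pi(J_j)$. If the approximations are close enough, then $X_1$ and $X_2$ lie in the chosen neighborhoods, and, by the Cauchy estimates, $\tilde g$ is injective on $A_1$ and $\tilde f$ is injective on $A_2$. So one coordinate function maps $X_j$ homeomorphically onto a planar Cantor set. By Lavrentiev's theorem, $P(X_j)=C(X_j)$.

Let $p$ be a polynomial with no zeros on $X_1\cup X_2$. Since $J=J_1\cup J_2$ is totally disconnected, $p\circ\pi$ has a continuous logarithm on a smoothly bounded closed neighborhood of $J$. The function $p\circ\pi$ is holomorphic off $J$, so the argument principle, applied to the complement of that neighborhood in $T$, shows that it has no zeros. Hence $\pi(T)\subset h_r(X_1\cup X_2)$. Finally, $\pi$ is holomorphic and nonconstant on $\{1<s<2\}$, so $\pi(T)$ contains an analytic disc.
\end{proof}

\begin{thebibliography}{99}

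\bibitem{AW} H. Alexander and J. Wermer, \emph{Polynomial hulls with convex fibers}, Math. Ann. \textbf{271} (1985), 99--109.

\bibitem{BF} U. Backlund and A. F\"allstr\"om, \emph{The polynomial hull of unions of convex sets in $\C^n$}, Colloq. Math. \textbf{70} (1996), 7--11.

\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{Izzo} A. J. Izzo, \emph{Polynomially convex sets whose union has nontrivial hull}, arXiv:2108.08901.

\bibitem{IzzoII} A. J. Izzo, \emph{Polynomial hulls of arcs and curves II}, arXiv:2106.09892.

\bibitem{IS} A. J. Izzo and E. L. Stout, \emph{Polynomially convex arcs in polynomially convex simple closed curves}, Proc. Amer. Math. Soc. \textbf{150} (2022). The theorem used here is also quoted in Section~4 of \cite{Izzo}.

\bibitem{Jones} J. P. Jones, \emph{Universal Diophantine equation}, J. Symbolic Logic \textbf{47} (1982), 549--571.

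\bibitem{Kallin} E. Kallin, \emph{Polynomial convexity: the three spheres problem}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 301--304.

\bibitem{Kh} G. Khudaiberganov, \emph{Polynomial and rational convexity of the union of compacta in $\C^n$}, Izv. Vyssh. Uchebn. Zaved. Mat. (1987), no.~2, 70--74.

\bibitem{Nem} S. Nemirovski, \emph{Finite unions of balls in $\C^n$ are rationally convex}, Russian Math. Surveys \textbf{63} (2008), 381--382.

\bibitem{Ri} D. Richardson, \emph{Some undecidable problems involving elementary functions of a real variable}, J. Symbolic Logic \textbf{33} (1968), 514--520.

\bibitem{Rosay} J.-P. Rosay, \emph{The polynomial hull of non-connected tube domains, and an example of E. Kallin}, Bull. London Math. Soc. \textbf{21} (1989), 73--78.

\bibitem{Ru} W. Rudin, \emph{Subalgebras of spaces of continuous functions}, Proc. Amer. Math. Soc. \textbf{7} (1956), 825--830.

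\bibitem{Slapar} M. Slapar, \emph{Polynomial convexity with degree bounds}, arXiv:2403.14529.

\bibitem{Sl} Z. S{\l}odkowski, \emph{Polynomial hulls with convex sections and interpolating spaces}, Proc. Amer. Math. Soc. \textbf{96} (1986), 255--260.

\bibitem{Stout} E. L. Stout, \emph{Polynomial Convexity}, Birkh\"auser, 2007.

\bibitem{We} J. Wermer, \emph{Polynomial approximation on an arc in $\C^3$}, Ann. of Math. (2) \textbf{62} (1955), 269--270.

\end{thebibliography}

\end{document}
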